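\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Blow-up and regularization rates by the maximum principle]
{Blow-up and regularization rates by the maximum principle \\ for the superquadratic viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porretta and Souplet proved that, in every space dimension, gradient blow-up for the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$, $p>2$, occurs at least at the rate $(T^*-t)^{-1/(p-2)}$. We give a short proof of this theorem, based on one quadratic barrier applied at each fixed time. The same barrier yields their minimal regularization rate.

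We then derive their one-dimensional theorems on loss and recovery of boundary conditions, in full. The main tool there is a Hopf-type lemma for $u_t$ at singular times.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and let $\Omega\subset\R^n$ be a smooth bounded domain. We are concerned with the problem
\begin{equation}\label{VHJ}
\begin{cases}
u_t-\Delta u=|\nabla u|^p, & t>0,\ x\in\Omega,\\
u=0, & t>0,\ x\in\partial\Omega,\\
u(0,\cdot)=\phi\in X,
\end{cases}
\qquad X:=\{\phi\in C^1(\overline\Omega);\ \phi=0\hbox{ on }\partial\Omega\}.
\end{equation}
The following facts go back to earlier work and will be taken for granted.

\begin{itemize}
\item[(a)] There is a unique maximal classical solution, with existence time $T^*=T^*(\phi)$. If $T^*<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T^*_-$ (see \cite{QS}). This is \emph{gradient blow-up} (GBU).
\item[(b)] This solution extends to a unique global viscosity solution $u\in C([0,\infty)\times\overline\Omega)$, with boundary condition in the generalized sense. Moreover, every bounded upper semicontinuous subsolution lies below every bounded lower semicontinuous supersolution at interior points \cite{BDL}.
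\item[(c)] The solution $u$ is classical again for all large $t$ \cite{PZ}.
\end{itemize}

\noindent In between, $u$ may take positive boundary values \cite{PS2,QR}, which is called \emph{loss of boundary conditions} (LBC).

The first main theorem of Porretta and Souplet \cite{PS} is the bound $\|\nabla u(t)\|_\infty\ge C(T^*-t)^{-1/(p-2)}$. It had been proved for $n=1$ by Conner and Grant \cite{CG}, and for $\sup_{s\le t}\|\nabla u(s)\|_\infty$ by Guo and Hu \cite{GH}. The proof in \cite{PS} applies the variation-of-constants formula to $u_t$, estimates $\nabla u_t$ in a weighted norm on an implicitly defined time window, and deduces a differential inequality for $\|\nabla u(t)\|_\infty$. The regularization rate needs a further lemma in four steps. We know of no other method in higher dimensions; see also \cite[Theorem~40.18*]{QS} and the recent adaptation to half-spaces in \cite{Ch}.

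Our purpose is to replace this by an elementary argument. Let $d(x)={\rm dist}(x,\partial\Omega)$ and recall that $u_t$ is bounded. If $u\le Md$ at some time, then $u\le Md+cM^{2-p}$ during a time of order $M^{2-p}$, in both time directions. At each of these times $u$ satisfies an elliptic inequality, and a quadratic barrier improves the bound to $u\le 3Md$. So no singularity can occur within that time. No estimate of $\nabla u_t$ is needed. Stationary barriers are a standard tool for attaining boundary data (see, e.g., \cite{QR}), and a heuristic link between the bound on $u_t$ and the exponent $1/(p-2)$ appears in \cite{PS1}.

This estimate also shortens the one-dimensional theory of \cite{PS}. It leads to a single lemma (Lemma~\ref{hopf}) which gives the upper GBU rate, the linear rates of loss and recovery, and the strict monotonicity of the boundary value. We need neither the zero-numbers of $u_t+\eps$ and of time translates, nor rate estimates for truncated problems, nor weighted $L^q$ estimates. For the later, much finer, one-dimensional classification, see \cite{MS1,MS2}.

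\section{Main results}

Theorems~\ref{T1}--\ref{T5} contain Theorems 2.1, 2.2, 2.4, 2.5 and 2.6 of \cite{PS}, in that order. No result of \cite{PS} is used in the proofs, and the ideas taken from there are credited where they occur. Throughout, $T^*<\infty$ and
$$\gamma=\frac1{p-2},\qquad q=\frac p{p-1},\qquad t_0=\frac{T^*}2,\qquad A=1+\|u_t(t_0)\|_\infty .$$

\subsection{Minimal rates in any dimension}

\begin{thm}\label{T1}
Let $\phi\in X$. For all $t<T^*$ close to $T^*$,
$$\|\nabla u(t)\|_\infty\ge \bigl(3^pA\,(T^*-t)\bigr)^{-1/(p-2)}.$$
\end{thm}

We say that $u$ is \emph{classical} on an open interval $I$ if it belongs to $C^{1,2}(I\times\overline\Omega)$ and satisfies the equation and the boundary condition there. A time $T>0$ is \emph{singular} if it lies in no such interval. Both $T^*$ and the regularization time
$$T^r:=\inf\{\tau>T^*;\ u(t)\in X\hbox{ for all }t>\tau\}<\infty$$
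are singular.

\begin{thm}\label{T2}
Let $\phi\in X$ and let $T$ be a singular time. For all $t\ne T$ close to $T$,
$$\sup_\Omega\frac{u(t)}{d}\ge\bigl(2\cdot3^pA\,|t-T|\bigr)^{-1/(p-2)}.$$
In particular, $\|\nabla u(t)\|_\infty\ge C(t-T^r)^{-1/(p-2)}$ as $t\to T^r_+$.
\end{thm}

\subsection{One-dimensional solutions with LBC}

Let $\Omega=(0,1)$ and set
$$g(t)=u(t,0),\qquad U(x)=\gamma\bigl((p-1)x\bigr)^{\frac{p-2}{p-1}}.$$
The singular steady state $U$ satisfies
\begin{equation}\label{U}
U''=-(U')^p,\qquad p(U')^{p-1}=q/x,\qquad U'=(U/\gamma)^{-\gamma}.
\end{equation}
The solution $u$ is \emph{minimal} if $T^*(\psi)=\infty$ for all $\psi\in X$ with $\psi\le\phi$, $\psi\ne\phi$. As in \cite{PS}, we consider data such that
\begin{equation}\label{H}
\begin{aligned}
&\phi\in W^{3,\infty}(0,1),\quad \phi(x)=\phi(1-x),\quad \phi'\ge0\hbox{ on }[0,\tfrac12],\quad \phi(0)=\phi''(0)+\phi'(0)^p=0,\\
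&\phi''+(\phi')^p\hbox{ is $\ge0$ on $[0,a_0]$ and $\le0$ on $[a_0,\tfrac12]$, for some }a_0\in(0,\tfrac12).
\end{aligned}
\end{equation}

\begin{thm}\label{T3}
Assume \eqref{H} and let $u$ be nonminimal.
\begin{itemize}
\item[(i)] We have $T^r>T^*$, $g>0$ on $(T^*,T^r)$, and $u$ is classical on $(T^r,\infty)$.
\item[(ii)] There are constants $c_i,\ell_i>0$ such that
\begin{align*}
&c_1\le(T^*-t)^{\gamma}\|u_x(t)\|_\infty\le c_2\ \hbox{ as }t\to T^*_-, && g(t)\sim\ell_1(t-T^*)\ \hbox{ as }t\to T^*_+,\\
&c_3\le(t-T^r)^{\gamma}\|u_x(t)\|_\infty\le c_4\ \hbox{ as }t\to T^r_+, && g(t)\sim\ell_2(T^r-t)\ \hbox{ as }t\to T^r_-.
\end{align*}
\item[(iii)] The conclusions of Theorem~\ref{T4} hold with $T_1=T^*$ and $T_2=T^r$, and $g'$ has jumps at $T^*$ and $T^r$. There is $T_m\in(T^*,T^r)$ such that $g$ is strictly increasing on $[T^*,T_m]$, $g$ is strictly decreasing on $[T_m,T^r]$, and $u_t\le0$ in $[T_m,\infty)\times(0,1)$.
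\end{itemize}
\end{thm}

\begin{thm}\label{T4}
Let $\phi\in X$ and assume $g>0$ on $(T_1,T_2)$, where $T^*\le T_1<T_2\le T^r$.
\begin{itemize}
\item[(i)] For some $K>0$ depending only on $u$, we have in $[T_1,T_2]\times(0,\frac12]$
$$|u-g-U|\le Kx^2/2,\qquad |u_x-U'|\le Kx,\qquad |u_{xx}-U''|\le K.$$
\item[(ii)] We have $u-U\in C^1((T_1,T_2]\times[0,\frac12])$ and $g\in C^1([T_1,T_2])$.
\end{itemize}
\end{thm}

\subsection{One-dimensional solutions without LBC}

\begin{thm}\label{T5}
Assume \eqref{H} and let $u$ be minimal. Then $u$ is classical on $(T^*,\infty)$ and, for some $c>0$,
$$\|u_x(t)\|_\infty\ge c\,|t-T^*|^{-2/(p-2)}\quad\hbox{for all $t\neq T^*$ close to $T^*$.}$$
\end{thm}

The statement in \cite{PS} is that $|t-T^*|^{\gamma}\|u_x(t)\|_\infty\to\infty$ on both sides of $T^*$. For $t<T^*$, the exponent $2/(p-2)$ is due to Attouchi and Souplet \cite{AS}.

Section~\ref{S3} collects standard facts, and Section~\ref{S4} proves Theorems~\ref{T1} and \ref{T2}. Sections~\ref{S5} and \ref{S6} contain the one-dimensional tools, which are applied in Sections~\ref{S7} and \ref{S8}.

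\section{Preliminary facts}\label{S3}

On $(0,T^*)$, the derivatives $u_t$ and $\partial_eu$ ($e\in\R^n$) solve $\cL w=0$, where
$$\cL=\partial_t-\Delta-p|\nabla u|^{p-2}\nabla u\cdot\nabla .$$
Since $u_t=0$ on $\partial\Omega$, the maximum principle gives
\begin{equation}\label{ut}
|u_t|\le A\quad\hbox{in }[t_0,T^*)\times\Omega .
\end{equation}
Nothing more is needed for Theorem~\ref{T1}.

To go beyond $T^*$ we use the customary truncation (cf.~\cite{PZ,PS2}). Let $F_k(\xi)=|\xi|^p$ for $|\xi|\le k$, and $F_k(\xi)=k^p+pk^{p-1}(|\xi|-k)$ otherwise. The functions $F_k$ are convex, $\nabla F_k$ is bounded and Lipschitz, and $0\le F_k\le F_{k+1}\le|\xi|^p$. Problem \eqref{VHJ} with $F_k(\nabla u)$ in place of $|\nabla u|^p$ has a global classical solution $u_k$. For each $T<T^*$ we have $u_k=u$ on $[0,T]$ when $k$ is large. By the maximum principle, $u_k$ is nondecreasing in $k$ and, for large $k$,
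\begin{equation}\label{uk}
|u_k|\le\|\phi\|_\infty,\qquad u_k\ge e^{t\Delta}\phi\ge-C_0d,\qquad |\partial_tu_k|\le A\ \hbox{ for }t\ge t_0 .
\end{equation}
By stability \cite[Sections 6--7]{CIL}, the half-relaxed limits of $u_k$ are a generalized sub- and supersolution of \eqref{VHJ}. Hence (b) gives
$$u_k\uparrow u\quad\hbox{in }(0,\infty)\times\Omega .$$
In particular, $u\ge0$ on $\partial\Omega$.

We shall use the following comparison principle.

\smallskip
\noindent(C) \emph{Let $W\in C^{1,2}((t_1,t_2]\times\Omega)\cap C([t_1,t_2]\times\overline\Omega)$ satisfy $W_t-\Delta W\ge|\nabla W|^p$, with $W\ge0$ on $\partial\Omega$ and $W(t_1)\ge u(t_1)$. Then $W\ge u$.}
\smallskip

\noindent Indeed, for $\eps>0$, the function $u_k-W-\eps(t-t_1)$ has no maximum in $(t_1,t_2]\times\Omega$, because $\nabla u_k=\nabla W$ at such a point. Thus $u_k\le W$ for all $k$.

\section{The minimal GBU and regularization rates}\label{S4}

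Both rates come from the following elliptic lemma.

\begin{lem}\label{barrier}
There is $M_0=M_0(p,\Omega,A)$ with the following property. Let $M\ge M_0$ and let $v\in C^2(\Omega)\cap C(\overline\Omega)$ vanish on $\partial\Omega$. If
$$-\Delta v\le|\nabla v|^p+A\quad\hbox{and}\quad v\le Md+3^{-p}M^{2-p}\quad\hbox{in }\Omega,$$
then $v\le3Md$ in $\Omega$.
\end{lem}

\begin{proof}
Set $\rho=3^{-p}M^{1-p}$, so that $v\le M(d+\rho)$. The conclusion is clear where $d\ge\rho$.

In a fixed neighborhood of $\partial\Omega$, the function $d$ is $C^2$, with $|\nabla d|=1$ and $|\Delta d|\le K_0$. For large $M$, this neighborhood contains the layer $\omega=\{x\in\Omega;\ d<\rho\}$, and $(3M)^p>3MK_0+A$. Let
$$W=3Md-Md^2/\rho .$$
Then $v\le W$ on $\partial\omega$. In $\omega$ we have $|\nabla W|\le3M$ and
$$-\Delta W\ge 2M/\rho-3MK_0=2(3M)^p-3MK_0>|\nabla W|^p+A .$$
At a maximum of $v-W$ inside $\omega$, we would get $-\Delta v\ge-\Delta W>|\nabla v|^p+A$, which is excluded. Therefore $v\le W\le3Md$ in $\omega$.
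\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $t\in(t_0,T^*)$ so close to $T^*$ that $M:=\|\nabla u(t)\|_\infty\ge M_0$. If the estimate fails at $t$, then $A(T^*-t)\le3^{-p}M^{2-p}$. By \eqref{ut}, for every $s\in[t,T^*)$,
$$|u(s)|\le Md+3^{-p}M^{2-p},\qquad|\Delta u(s)|\le|\nabla u(s)|^p+A .$$
Lemma~\ref{barrier}, applied to $\pm u(s)$, gives $|u(s)|\le3Md$. Hence $|\nabla u|\le3M$ on the parabolic boundary of $(t,T^*)\times\Omega$. By the maximum principle for $\partial_eu$, the same bound holds inside. This contradicts blow-up at $T^*$.
\end{proof}

\begin{rem}
If one is willing to quote a linear estimate, Theorem~\ref{T1} has an even shorter proof. By \cite[Lemma~A.2]{BBH}, $\|\nabla v\|_\infty^2\le C\|v\|_\infty\|\Delta v\|_\infty$ for $v\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$. With $M=\|\nabla u(t)\|_\infty$, choose $s\in(t,T^*)$ such that $\|\nabla u(s)\|_\infty=2M$, and take $v=u(s)-u(t)$. Then \eqref{ut} gives $M^2\le CA(T^*-t)(M^p+A)$, and the rate follows.
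\end{rem}

To argue backward in time, we must recover regularity from a bound $u\le Md$ alone. This is done by a standard Bernstein argument; see \cite{PZ,PS,MS1} for variants.

\begin{lem}\label{smooth}
Let $I=(t_1,t_2)$ with $t_1>0$. If $u\le Md$ in $I\times\Omega$ for some $M$, then $u$ is classical on $I$.
\end{lem}

\begin{proof}
We may assume that $I$ is bounded. Since $-C_0d\le u_k\le Md$, we have $|\nabla u_k|\le\max(M,C_0)$ on $I\times\partial\Omega$. Let $\cL_k=\partial_t-\Delta-\nabla F_k(\nabla u_k)\cdot\nabla$. Then $\cL_k\partial_eu_k=0$. Also $\cL_ku_k\le0$, because $F_k(\xi)\le\xi\cdot\nabla F_k(\xi)$ by convexity. Hence
$$Z=(t-t_1)|\nabla u_k|^2+(u_k+\|\phi\|_\infty)^2\quad\hbox{satisfies}\quad\cL_kZ\le|\nabla u_k|^2-2|\nabla u_k|^2\le0 .$$
By the maximum principle, $(t-t_1)|\nabla u_k|^2\le C$ with $C$ independent of $k$. Parabolic estimates up to the boundary now show that $u_k$ converges in $C^{1,2}_{loc}(I\times\overline\Omega)$ to a classical solution, which is $u$.
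\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $h=|t-T|$ and $I=(t-2h,t+2h)$, and define $M$ by $2Ah=3^{-p}M^{2-p}$. For small $h$ we have $M\ge M_0$ and $I\subset(t_0,\infty)$. Suppose that $u(t)\le Md$. By \eqref{uk}, for $s\in I$ and large $k$,
$$u_k(s)\le u(t)+2Ah\le Md+3^{-p}M^{2-p},\qquad-\Delta u_k(s)\le|\nabla u_k(s)|^p+A .$$
Lemma~\ref{barrier} gives $u_k(s)\le3Md$, hence $u\le3Md$ in $I\times\Omega$. By Lemma~\ref{smooth}, $u$ is classical on $I$, although $T\in I$. This proves the first assertion. The second follows because $u(t)\le\|\nabla u(t)\|_\infty\,d$ whenever $u(t)\in X$.
\end{proof}

\section{Basic estimates in one space dimension}\label{S5}

From now on $\Omega=(0,1)$. In this section $\phi\in X$ is arbitrary.

For $t\ge t_0$, the functions $u_k-Ax^2/2$ are concave in $x$ and uniformly bounded. So $\partial_xu_k$ is locally bounded, uniformly in $k$, and interior estimates give $u_k\to u$ in $C^{1,2}_{loc}((0,\infty)\times(0,1))$. Thus, in the interior,
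$$\cL u_t=\cL u_x=0,\qquad\cL u=-(p-1)|u_x|^p,$$
and $u$ is $C^\infty$ where $u_x\ne0$. For $t\ge t_0$ we have $|u_t|\le A$, and $u_x-Ax$ is nonincreasing in $x$. Therefore
$$\mu(t):=\lim_{x\to0}u_x(t,x)\in\R\cup\{+\infty\}$$
exists. Since $u_x(s,x)\ge u_x(s,y)-Ay$ for $x<y$, we also have
\begin{equation}\label{lsc}
\liminf_{(s,x)\to(t,0)}u_x(s,x)\ge\mu(t),\qquad t>t_0 .
\end{equation}

The next two lemmas correspond to ODE estimates and to a lower bound on $u_{tt}$ in \cite{PS}. Fix $x_0\in(0,\frac12)$ with $Ax_0\le U'(2)$, and put $U'(0)=\infty$.

\begin{lem}\label{ode}
\begin{itemize}
\item[(i)] If $t>0$, $\beta\in\R$ and $u_t(t,\cdot)\le\beta$, then $u_x(t,x)\le U'(x)+\frac{\beta x}{q+1}$ on $(0,1)$.
\item[(ii)] If $t\ge t_0$, $\sigma\in[0,1)$ and $\mu(t)\ge U'(\sigma)$, then $u_x(t,x)\ge U'(x+\sigma)-Ax$ on $(0,x_0]$.
\item[(iii)] Let $t>t_0$. If $g(t)>0$, or if $\mu(t_j)\to\infty$ for some sequence $t_j\to t$, then $\mu(t)=\infty$.
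\end{itemize}
\end{lem}

\begin{proof}
(i) Let $D=u_x(t,\cdot)-U'$. By \eqref{U} and convexity, $D'=u_t-|u_x|^p+(U')^p\le\beta-qD/x$. So $x^q\bigl(D-\frac{\beta x}{q+1}\bigr)$ is nonincreasing. If it were positive somewhere, then $u_x\ge cx^{-q}$ near $0$. This is impossible, as $q>1$ and $u$ is bounded.

(ii) For $s\in(0,1)$, the function $Y_s(x)=U'(x+s)-Ax$ is nonnegative on $[0,x_0]$ and satisfies $Y_s'+Y_s^p\le-A$ there. Both $V=u_x(t,\cdot)$ and $V=\partial_xu_k(t,\cdot)$ satisfy $V'+|V|^p\ge-A$. By ODE comparison, $V(y)\ge Y_s(y)$ implies $V\ge Y_s$ on $[y,x_0]$. If $s>\sigma$, this applies to $V=u_x(t,\cdot)$ for all small $y$. Now let $s\to\sigma$.

(iii) Fix $s\in(0,1)$. If $g(t)>0$, then $u_k(t,y)>yU'(s)$ for $y$ small and $k$ large (depending on $y$). As $u_k(t,0)=0$, we get $\partial_xu_k(t,\cdot)>U'(s)\ge Y_s$ at some point of $(0,y)$. Hence $\partial_xu_k(t,\cdot)\ge Y_s$ on $[y,x_0]$. Letting $k\to\infty$ and then $y\to0$, we find $u_x(t,\cdot)\ge Y_s$ on $(0,x_0]$. If $\mu(t_j)\to\infty$, the same inequality follows from (ii) at the times $t_j$. In both cases $\mu(t)\ge U'(s)$, and $s$ is arbitrary.
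\end{proof}

In particular, for $t\ge t_0$ and $0<x\le x_0$,
\begin{align}
&u_x\le U'+Ax,\qquad u\le g+U+Ax^2/2,\label{up}\\
&u_x\ge U'-Ax,\qquad u\ge g+U-Ax^2/2\qquad\hbox{if }\mu(t)=\infty.\label{low}
\end{align}

\begin{lem}\label{convex}
There is $B>0$ such that $t\mapsto u(t,x)+Bt^2$ is convex on $[t_0,\infty)$ for each $x\in[0,1]$.
\end{lem}

\begin{proof}
By Schauder estimates for $u_t$, we have $|u_{tt}|\le2B$ on $[t_0/2,3t_0/2]\times[0,1]$ for some $B>0$. For $0<h<t_0/2$, let $W=\frac12\bigl(u(t+h)+u(t-h)\bigr)+Bh^2$. This is a supersolution, by convexity of $|\xi|^p$, and $W(t_0)\ge u(t_0)$. By (C), $W\ge u$ for $t\ge t_0$. So the continuous function $u+Bt^2$ is locally midpoint convex in $t$.
\end{proof}

\section{The sign of the time derivative}\label{S6}

In this section we assume \eqref{H}. Then $u$ is symmetric and $u\ge0$. The maximum principle for $\partial_xu_k$ gives $u_x\ge0$ on $(0,\frac12]$. By the strong maximum principle and Hopf's lemma for $u_x$,
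\begin{equation}\label{center}
u_t(t,\tfrac12)=u_{xx}(t,\tfrac12)<0,\qquad t>0 .
\end{equation}
For $t\ge t_0$ we have $\mu(t)\le\|u_x(t)\|_\infty\le\mu(t)+A$. Hence $\mu(t)\to\infty$ as $t\to T^*_-$, and $\mu(T^*)=\infty$ by Lemma~\ref{ode}(iii). The same lemma shows that
\begin{equation}\label{mud}
u(t)\le(\mu(t)+A)\,d,\qquad t>t_0,
\end{equation}
because $g(t)=0$ whenever $\mu(t)<\infty$.

We use the zero-number of $u_t$, as introduced for this problem in \cite{PS}, only once and in its weakest form. If $w$ is continuous on $[0,\infty)\times[0,1]$, vanishes at $x=0,1$, and solves $w_t=w_{xx}+bw_x$ with $b$ bounded, then its number of sign changes is nonincreasing in time \cite{Ma,An}.

\begin{lem}\label{alt}
For each $T>t_0$, one of the following holds:
\begin{itemize}
\item[(P)] $u_t>0$ in $[t_1,T]\times(0,a]$, for some $t_1<T$ and $a\in(0,\frac12)$;
\item[(N)] $u_t\le0$ in $[T,\infty)\times(0,1)$, with strict inequality for $t>T$.
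\end{itemize}
\end{lem}

\begin{proof}
By \eqref{H} and Schauder theory, $\partial_tu_k$ is continuous up to $t=0$, where it has at most two sign changes for large $k$. So $\partial_tu_k(t,\cdot)$, and in the limit $u_t(t,\cdot)$, has at most two sign changes for every $t$. By symmetry and \eqref{center}, if $u_t(t,a)>0$ with $a<\frac12$, then $u_t(t,\cdot)\ge0$ on $(0,a]$.

Suppose that $u_t(T,a)>0$ for some $a\in(0,\frac12)$. Then $u_t(t,a)>0$ for $t$ near $T$, and (P) follows from the strong maximum principle.

Otherwise $u_t(T,\cdot)\le0$, so that $u(T,\cdot)$ is a stationary supersolution. By (C), $u(T+h)\le u(T)$ for $h>0$. By (C) again, $u(t+h)\le u(t)$ for all $t\ge T$. Strictness follows from \eqref{center} and the strong maximum principle.
\end{proof}

The next lemma is the key step. It says that, at a singular time, a strict sign of $u_t$ is uniform up to the boundary. The auxiliary function is related to that of Guo and Hu \cite{GH}. They divide $u_x$ by the unknown quantity $\mu(t)$, whose derivative must then be estimated. Theorem~\ref{T2} lets us use an explicit power of $T-t$ instead.

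\begin{lem}\label{hopf}
Let $\mu(T)=\infty$ and let $w$ be $u_t$ or $-u_t$. Assume that $w>0$ in $[t_1,T]\times(0,a]$, where $t_1<T$ and $a\le\frac12$. Then there are $\eps,\Lambda>0$ and $t_2<T$ such that
$$w\ge\eps\bigl(1-\Lambda(T-t)^\gamma u_x\bigr)\quad\hbox{in }[t_2,T]\times(0,a].$$
In particular, $w(T,\cdot)\ge\eps$ on $(0,a]$.
\end{lem}

\begin{proof}
Write $\tau=T-t$. The time $T$ is singular. By Theorem~\ref{T2} and \eqref{mud}, there is $\Lambda$ such that $\Lambda\tau^\gamma\mu(t)\ge3+\|\phi\|_\infty$ for all small $\tau>0$. Set
$$J=1-\Lambda\tau^\gamma u_x+u+\frac{(\Lambda\gamma)^q}{\theta}\,\tau^\theta,\qquad\theta=1+(\gamma-1)q=\frac2{(p-1)(p-2)}>0 .$$
By Young's inequality,
$$\cL J=\Lambda\gamma\tau^{\gamma-1}u_x-(p-1)u_x^p-(\Lambda\gamma\tau^{\gamma-1})^q\le0 .$$
Take $t_2\in(t_1,T)$ close to $T$, so that the last term of $J$ is at most $1$ on $[t_2,T]$. Then $J\le2+\|\phi\|_\infty$. By \eqref{lsc} and compactness, for each $T'\in(t_2,T)$ there is $y>0$ such that $J<0$ in $[t_2,T']\times(0,y]$.

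We can therefore choose $\eps>0$ such that $\eps J\le w$ on $\{t_2\}\times(0,a]$ and on $[t_2,T]\times\{a\}$. The maximum principle in $[t_2,T']\times[y,a]$ gives $\eps J\le w$ there. Let $T'\to T$ and use $J\ge1-\Lambda\tau^\gamma u_x$.
\end{proof}

By Lemma~\ref{convex}, $u(t,x)\ge u(T,x)+(t-T)u_t(T,x)-B(t-T)^2$. Letting $x\to0$, we see that in the situation of Lemma~\ref{hopf},
\begin{equation}\label{detach}
g(T\pm h)\ge g(T)+\eps h-Bh^2\quad\hbox{for small $h>0$, if }w=\pm u_t .
\end{equation}

The last lemma of this section is known from \cite{PS2}; see \cite{FPS} for higher dimensions. We include a proof for completeness.

\begin{lem}\label{min}
The solution $u$ is minimal if and only if $g\equiv0$.
\end{lem}

\begin{proof}
Let $u$ be minimal and $\lambda\in(0,1)$. The solution $v$ with data $\lambda\phi$ is global and classical, and $u\le v+(1-\lambda)\|\phi\|_\infty$ by (C). Letting $\lambda\to1$ gives $g\equiv0$.

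Conversely, let $v$ have data $\psi\le\phi$, $\psi\ne\phi$, with $T:=T^*(\psi)<\infty$. By Hopf's lemma, $u\ge\lambda v$ at some small positive time, for some $\lambda>1$. Since $u/\lambda$ is a supersolution, (C) gives $u(T)\ge\lambda v(T)$. As $v_{xx}$ is bounded above near $t=T$, we may assume after a reflection that $v_x(t_j,0)\to\infty$ for some $t_j\to T_-$. Lemma~\ref{ode}, applied to $v$ and to $u$, yields
$$\lambda U(x)-Cx^2\le\lambda v(T,x)\le u(T,x)\le g(T)+U(x)+Cx^2\quad\hbox{for small }x .$$
Hence $g(T)>0$.
\end{proof}

\section{Solutions with LBC. Proofs of Theorems~\ref{T3} and \ref{T4}}\label{S7}

\subsection{Regularity while the boundary condition is lost}

Here \eqref{H} is not assumed. As in \cite{PS}, we work with difference quotients in time. We estimate them with the Bernstein function of Lemma~\ref{smooth}.

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) By Lemma~\ref{ode}(iii), $\mu=\infty$ on $[T_1,T_2]$. So $|u_x-U'|\le Ax$ on $(0,x_0]$ by \eqref{up} and \eqref{low}, and there
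$$|u_{xx}-U''|\le A+\bigl||u_x|^p-(U')^p\bigr|\le A+p(U'+Ax)^{p-1}Ax\le K .$$
On $[x_0,\frac12]$, both bounds follow from the continuity of $u_x$ and $u_{xx}$ in $[T^*,T^r]\times[x_0,\frac12]$. The bound on $u-g-U$ follows by integration.

(ii) By \eqref{low}, \eqref{U} and $q>1$, there is $a\in(0,x_0]$ such that
$$u_x>0,\qquad pu_x^{p-1}\ge1/x,\qquad u_{xx}=u_t-u_x^p\le0\qquad\hbox{in }[T_1,T_2]\times(0,a].$$
For small $h>0$, let $w=(u(t+h)-u(t))/h$. In $[T_1,T_2-h]\times(0,a]$ it solves $Lw:=w_t-w_{xx}-bw_x=0$, where
$$b=p\int_0^1\bigl(su_x(t+h)+(1-s)u_x(t)\bigr)^{p-1}ds,\qquad b\ge1/x,\quad b_x\le0 .$$
Let $Z=(t-T_1)w_x^2+w^2$. Then
$$LZ=2(t-T_1)(b_xw_x^2-w_{xx}^2)-w_x^2\le0,\qquad L\log x=x^{-2}-b/x\le0 .$$
For fixed $h$, the function $Z$ is bounded, since $|w|\le A$ and $|w_x|\le2Ax/h$. So, for $\eps>0$, the subsolution $Z+\eps\log x$ tends uniformly to $-\infty$ as $x\to0$. On $\{t=T_1\}$ and on $\{x=a\}$ we have $Z\le C$, with $C$ independent of $h$. We apply the maximum principle and let $\eps\to0$, then $h\to0$. This gives
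$$|u_{xt}|\le C(t-T_1)^{-1/2}\quad\hbox{in }(T_1,T_2]\times(0,a].$$
Hence $u_t(t,x)$ converges as $x\to0$, locally uniformly for $t\in(T_1,T_2]$. It follows that $g\in C^1((T_1,T_2])$, with
\begin{equation}\label{gprime}
g'(t)=\lim_{x\to0}u_t(t,x).
\end{equation}
By (i), $(u-U)_x$ extends continuously by $0$ at $x=0$. So $u-U\in C^1((T_1,T_2]\times[0,\frac12])$. Finally, $g'+2Bt$ is bounded and nondecreasing by Lemma~\ref{convex}, so $g'$ has a limit at $T_1$.
\end{proof}

In the rest of this section we prove Theorem~\ref{T3}. The lower bounds on $\|u_x(t)\|_\infty$ are given by Theorems~\ref{T1} and \ref{T2}.

\subsection{Blow-up and loss of the boundary condition}

We have $g=0$ on $[0,T^*]$, and $g\not\equiv0$ by Lemma~\ref{min}. So (N) fails at $T^*$, and Lemma~\ref{hopf} applies with $T=T^*$ and $w=u_t$.

Let $\tau=T^*-t>0$ be small. We estimate $u$ at the point $x=\tau$. For $s\in[t,T^*]$, \eqref{up} gives
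$$(T^*-s)^\gamma u_x(s,\tau)\le\tau^\gamma\bigl(U'(\tau)+A\bigr),$$
and the right-hand side tends to $0$ with $\tau$, because $\gamma>1/(p-1)$. Hence $u_t(s,\tau)\ge\eps/2$ on $[t,T^*]$. Define $\sigma$ by $U'(\sigma)=\mu(t)$. By \eqref{up} and Lemma~\ref{ode}(ii),
$$\frac{\eps\tau}2\le u(T^*,\tau)-u(t,\tau)\le U(\tau)-\bigl(U(\tau+\sigma)-U(\sigma)\bigr)+A\tau^2\le U(\sigma)+A\tau^2 .$$
Thus $U(\sigma)\ge\eps\tau/4$, and $\mu(t)\le C\tau^{-\gamma}$ by \eqref{U}. This is the upper GBU estimate.

By \eqref{detach}, $g>0$ just after $T^*$. Let $T_0$ be the first zero of $g$ after $T^*$; it exists by (c). Theorem~\ref{T4} applies on $[T^*,T_0]$, and \eqref{detach} gives $\ell_1:=g'(T^*_+)>0$.

\subsection{Monotonicity of the boundary value}

Recall that $\mu=\infty$ on $[T^*,T_0]$. By Rolle's theorem, $g'$ has a first zero $T_m\in(T^*,T_0)$, and $g'>0$ on $[T^*,T_m)$. If (P) held at $T_m$, then Lemma~\ref{hopf} and \eqref{gprime} would give $g'(T_m)>0$. So (N) holds at $T_m$.

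We may now apply Lemma~\ref{hopf} with $w=-u_t$ and $a=\frac12$, at any $T\in(T_m,T_0]$. It shows that $g'<0$ on $(T_m,T_0]$, so that $\ell_2:=-g'((T_0)_-)>0$. It also gives $\eta>0$ such that $u_t(T_0,\cdot)\le-\eta$ on $(0,1)$.

\subsection{Regularization}

Let $\kappa=\min(\eta/6,U'(2)/2)$. By Lemma~\ref{ode}(i) and $q<2$, we have $u(T_0,x)\le U(x)-\kappa x^2$ on $[0,1]$. We use a barrier from \cite{PS},
$$W=U(x+\sigma(t))-U(\sigma(t))-\kappa x^2,\qquad\hbox{where }U(\sigma(t))=2\kappa(t-T_0),$$
for as long as $\sigma(t)\le1$. We have $0\le W_x\le U'(x+\sigma)$. Hence $W\ge0$ and
$$W_t\ge-2\kappa\ge W_{xx}+|W_x|^p .$$
By (C) and symmetry, $u(t)\le U'(\sigma(t))\,d$ for $t>T_0$ close to $T_0$. Since $u_t\le0$, this bound persists at all later times. By Lemma~\ref{smooth}, $u$ is classical on $(T_0,\infty)$, and so $T^r=T_0$. Moreover, by \eqref{U},
$$\|u_x(t)\|_\infty\le U'(\sigma(t))+A\le C(t-T^r)^{-\gamma}\quad\hbox{as }t\to T^r_+ .$$
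Since $g=0$ outside $[T^*,T^r]$ and $\ell_1,\ell_2>0$, the derivative $g'$ jumps at both ends. The proof of Theorem~\ref{T3} is complete. \qed

\section{Minimal solutions. Proof of Theorem~\ref{T5}}\label{S8}

By Lemma~\ref{min}, $g\equiv0$. In view of \eqref{detach}, property (P) fails at $T^*$, so (N) holds there.

Let $T>T^*$. If $\mu(T)=\infty$, then \eqref{detach} with $w=-u_t$ gives $g(T-h)>0$ for small $h$, which is false. So $\mu(T)<\infty$. By \eqref{mud} and (N), $u(t)\le(\mu(T)+A)d$ for all $t\ge T$. By Lemma~\ref{smooth}, $u$ is classical on $(T^*,\infty)$.

Now let $\tau=|t-T^*|>0$ be small. We use Lemma~\ref{convex}, then \eqref{low} at time $T^*$ and \eqref{up} at time $2T^*-t$. For $0<x\le x_0$,
$$x\,\|u_x(t)\|_\infty\ge u(t,x)\ge2u(T^*,x)-u(2T^*-t,x)-2B\tau^2\ge U(x)-\tfrac32Ax^2-2B\tau^2 .$$
Choose $x$ such that $U(x)=4B\tau^2$. As $x^2=o(U(x))$, the right-hand side is at least $U(x)/4$. Therefore
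$$\|u_x(t)\|_\infty\ge\frac{U(x)}{4x}=c(p)\,U(x)^{-\gamma}=c\,\tau^{-2\gamma},$$
which proves the theorem. \qed

\end{document}
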